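\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{Noncollapsing of open 4-manifolds with positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a complete 4-manifold with uniformly positive isotropic curvature and with sectional curvature bounded above has injectivity radius bounded away from zero. Thus Huang's classification of such manifolds holds with no hypothesis on the injectivity radius. Our lower bound depends only on the curvature bounds, unless the universal cover has two ends. The upper curvature bound cannot be dropped: $\Sp^2\times\RR^2$ has a complete metric with uniformly positive isotropic curvature and quadratic curvature growth. We prove that no slower growth is possible when $\pi_2\neq0$. The proofs combine an estimate for stable minimal disks with Ricci flow with surgery.
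\end{abstract}

\section{Introduction}

In [Hu1] Huang classified the complete 4-manifolds that have uniformly positive isotropic curvature, bounded geometry and no essential incompressible space form, and in [Hu2] he removed the last condition. Bounded geometry consists of two hypotheses: a bound on the curvature and a positive lower bound on the injectivity radius. Here we show that the second is superfluous and the first is not. Our main result is

\begin{thm}\label{main}
Let $X$ be a complete, connected 4-manifold with uniformly positive isotropic curvature whose sectional curvature is bounded above. Then $X$ has bounded geometry. Consequently there is a finite collection $\mathcal F$ of manifolds $(\Sp^3\times\RR)/G$, with $G$ a discrete group of isometries of the round cylinder acting freely, such that $X$ is diffeomorphic to a possibly infinite connected sum of $\Sp^4$, $\mathbb{RP}^4$ and members of $\mathcal F$. If $X$ has no essential incompressible space form, the summands can be taken among $\Sp^4$, $\mathbb{RP}^4$, $\Sp^3\times\Sp^1$ and $\Sp^3\widetilde\times\Sp^1$.
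\end{thm}

\noindent(The new assertion is that $X$ has bounded geometry. For such $X$, the last two sentences are [Hu2, Theorem 1.1] and [Hu1, Theorem 1.1]. As noted in those papers, the converse follows from [MW].)

We recall the terminology. For a point $x$ of a Riemannian 4-manifold put
\[
\sigma(x)=\min\,\bigl(R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\bigr),
\]
the minimum being over the orthonormal frames at $x$. The manifold has positive isotropic curvature (PIC) if $\sigma>0$, and uniformly PIC if $\inf\sigma>0$. A possibly infinite connected sum is formed along a countable graph, with one summand for each vertex and one connected sum operation for each edge. An embedded $\Sp^3/\Gamma$ is an incompressible space form if it is $\pi_1$-injective. It is essential except when $\Gamma$ is trivial, or has order two and the normal bundle is non-orientable.

Theorem \ref{main} comes from the following estimates, which apply to closed manifolds as well. Throughout, $C$ denotes a universal constant that may change from line to line.

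\begin{thm}\label{inj}
Let $0<c\le1$. Let $X$ be a complete, connected 4-manifold with $\sigma\ge c$ and $\sec\le1$, and let $\widetilde X$ be its universal cover. Then

(i) $\inj\widetilde X\ge\exp(-e^{C/c})$;

(ii) $\inj X\ge\varepsilon(c)>0$, with $\varepsilon(c)$ depending only on $c$, unless $\widetilde X$ has exactly two ends;

(iii) $\inj X>0$ in every case.
\end{thm}

\noindent The exception in (ii) is necessary, as is shown by $(\Sp^3/\ZZ_p)\times\RR$ with $p$ large and by $\Sp^3\times\Sp^1$ with a short circle. Part (i) is an analogue of Klingenberg's estimate [K] for positive sectional curvature.

Our last result concerns the remaining hypothesis. Here $r$ is the distance from a fixed point.

\begin{thm}\label{sharp}
(i) $\Sp^2\times\RR^2$ has a complete metric with $\frac12\le\sigma\le2$ and $|\sec|\le C(1+r^2)$. This manifold is not a connected sum as in Theorem \ref{main}.

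(ii) There is a universal $\varepsilon_0>0$ such that every complete, connected 4-manifold $X$ with $\sigma\ge1$, and with $\sec\le\varepsilon_0r^2$ outside a compact set, has $\pi_2(X)=0$.
\end{thm}

\noindent So the quadratic rate in (i) is optimal. We do not know whether the diffeomorphism classification persists under the growth condition in (ii).

The condition PIC is due to Micallef and Moore [MM]. Closed PIC 4-manifolds were classified through the work of Hamilton [H], Chen--Zhu [CZ] and Chen--Tang--Zhu [CTZ], the last two using Perelman's ideas [P]. Huang's noncompact theorems follow the three-dimensional work of Bessi\`eres, Besson and Maillot [BBM]. For higher dimensions see Brendle--Tsiamis [BT] in the closed case and Huang [Hu3] in the open case, where an injectivity radius bound is again assumed. The existence of some complete uniformly PIC metric on $\Sp^2\times\RR^2$ is implicit in work of Pacard [Pa], who found complete conformally flat metrics of constant positive scalar curvature on the complement of a circle in $\Sp^4$. Chow and Wang [CW] recently used conformal changes of products of a surface with a sphere to disprove the conjectured width and stable-disk radius bounds under uniform PIC. Our example is of the same type, and we give it explicitly in order to read off its curvature growth.

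We prove Theorem \ref{inj}(i) by spanning a short geodesic loop with a least area disk. (For a use of such disks in dimension three see [MZ].) We have no uniform bound for the area of this disk, and by [CW] stable disks can be large. What we bound instead is their conformal size, in Proposition \ref{disk}. This rests on the complex second variation argument of Micallef [Mi] and Micallef--Moore [MM]; compare Fraser--Schoen [FS]. The closest earlier result we know is that of M. Li [Li], who excluded stable surfaces uniformly conformal to $\CC$ in orientable uniformly PIC 4-manifolds. Our argument needs the normal bundle to have rank two, which confines us to dimension four. Once $\widetilde X$ is known to have bounded geometry, the Ricci flow with surgery of [Hu1] shows that its cycles of dimension one and two bound nearby. An argument in the style of Smith theory then rules out deck transformations of small displacement.

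Section 2 contains the estimate for stable disks, and Section 3 the proof of Theorem \ref{inj}(i). In Section 4 we derive the filling property. In Section 5 we study the deck group and finish the proofs of Theorems \ref{inj} and \ref{main}. Theorem \ref{sharp} is proved in Section 6. Two technical constructions are collected in Appendix A.

\section{Stable minimal disks in 4-manifolds with PIC}

Replacing $e_4$ by $-e_4$ in the definition of $\sigma$ shows that every orthonormal frame satisfies
\begin{equation}\label{S}
S:=R_{1313}+R_{1414}+R_{2323}+R_{2424}\ge\sigma+2|R_{1234}|.
\end{equation}
In particular, if $\sigma>0$ and $\sec\le a$ at a point, then $|\sec|\le3a$ there. For $\hat g=e^{2\varphi}g$ the usual formulas give
\begin{equation}\label{conf}
\begin{aligned}
e^{2\varphi}\sigma_{\hat g}&=\sigma_g-2\Delta\varphi-2|\nabla\varphi|^2,\\
e^{2\varphi}|\sec_{\hat g}|&\le|\sec_g|+C(|\nabla^2\varphi|+|\nabla\varphi|^2).
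\end{aligned}
\end{equation}

Let $D_t(z)\subset\CC$ be the disk of radius $t$ about $z$, and write $D_t=D_t(0)$. Suppose that $\lambda\ge0$ is continuous and that $\log\lambda+\beta|z|^2/4$ is subharmonic on $D_t(z_0)$. The mean value inequality and Jensen's inequality give
\begin{equation}\label{mv}
\frac1{\pi t^2}\int_{D_t(z_0)}\log\lambda\ge\log\lambda(z_0)-\frac{\beta t^2}{8},\qquad
\int_{D_t(z_0)}\lambda^2\ge\pi t^2\lambda(z_0)^2e^{-\beta t^2/4}.
\end{equation}

A nonconstant conformal harmonic map of a surface is called stable if the second variation of area is nonnegative for all compactly supported normal variations that vanish near the branch points.

\begin{prop}\label{disk}
Let $R>1$, and let $u$ be a stable conformal harmonic map from a neighborhood of $\overline{D_R}$ to a Riemannian 4-manifold, with induced metric $\mu^2|dz|^2$. If $\sigma>0$ on $u(\overline{D_R})$, then
\[
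\frac1\pi\int_{D_1}\log\bigl((\sigma\circ u)\,\mu^2\bigr)\,dx\,dy\le\log\frac4{\log R}.
\]
\end{prop}

\begin{proof}
We write $\sigma$ for $\sigma\circ u$ and integrate with respect to $dx\,dy$. Since $u_z$ is a holomorphic section of the complexified pull-back of the tangent bundle, the tangent and normal bundles of $u$ extend smoothly over the branch points. Choose a smooth orthonormal normal frame $e_3,e_4$ on $\overline{D_R}$. After rotating it, we may assume that the connection form $\langle\nabla e_3,e_4\rangle$ equals $-\psi_y\,dx+\psi_x\,dy$ for a smooth function $\psi$. Let $e_1,e_2$ be an orthonormal tangent frame and $A$ the second fundamental form. As $A$ is trace free, the Ricci equation gives
\[
|\psi_{xx}+\psi_{yy}|\le\bigl(|R_{1234}|+\tfrac12|A|^2\bigr)\mu^2.
\]

Identify a complex function $\zeta$ with the normal field $(\mathrm{Re}\,\zeta)e_3+(\mathrm{Im}\,\zeta)e_4$. The normal connection becomes $\nabla_1=\partial_x-i\psi_y$, $\nabla_2=\partial_y+i\psi_x$. Adding the stability inequalities for $\zeta$ and $i\zeta$ and using (\ref{S}), we get
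\[
2\int|\nabla_1\zeta|^2+|\nabla_2\zeta|^2\ge\int(|A|^2+S)\mu^2|\zeta|^2\ge\int\bigl(2|\psi_{xx}+\psi_{yy}|+\sigma\mu^2\bigr)|\zeta|^2.
\]
Points have zero capacity, so this holds for all Lipschitz $\zeta$ vanishing on $\partial D_R$. For $\zeta=e^\psi\chi$ we have $(\nabla_1+i\nabla_2)\zeta=2e^\psi\chi_{\bar z}$, and integration by parts gives
\[
\int|\nabla_1\zeta|^2+|\nabla_2\zeta|^2+(\psi_{xx}+\psi_{yy})|\zeta|^2=4\int|\chi_{\bar z}|^2e^{2\psi}.
\]
Replacing $e_4$ by $-e_4$ changes the sign of $\psi$. Hence, for both signs and all Lipschitz $\chi$ vanishing on $\partial D_R$,
\begin{equation}\label{gap}
\int\sigma\mu^2|\chi|^2e^{\pm2\psi}\le8\int|\chi_{\bar z}|^2e^{\pm2\psi}.
\end{equation}

For $1\le t\le R$ let $F_t$ be the holomorphic function on $D_t$ without zeros such that $|F_t|=e^{-\psi}$ on $\partial D_t$ and $F_t(0)>0$. It is smooth in $(t,z)$ for $|z|\le t$. Put $T=\log R$ and
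\[
\chi_\pm(z)=\frac1T\int_{\max\{1,|z|\}}^RF_t(z)^{\pm1}\,\frac{dt}t.
\]
These functions are Lipschitz, vanish on $\partial D_R$, and are holomorphic on $D_1$. For $|z|>1$ only the lower limit of integration contributes to the $\bar z$-derivative, so $|(\chi_\pm)_{\bar z}|\,e^{\pm\psi}=1/(2T|z|)$. The right side of (\ref{gap}) therefore equals $4\pi/T$ for either sign. By the Cauchy--Schwarz inequality, the holomorphic function $q=\chi_+\chi_-$ on $D_1$ satisfies
\[
\int_{D_1}|q|\,\sigma\mu^2\le\frac{4\pi}T,\qquad q(0)\ge\Bigl(\frac1T\int_1^R\frac{dt}t\Bigr)^2=1.
\]
The mean of $\log|q|$ over $D_1$ is thus nonnegative, and Jensen's inequality finishes the proof.
\end{proof}

Letting $R\to\infty$, we see that a PIC 4-manifold admits no stable conformal harmonic map from $\CC$. Neither completeness nor uniformity is needed for this; compare [Li].

\section{The injectivity radius in the simply connected case}

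\begin{proof}[Proof of Theorem \ref{inj}(i)]
Let $(N,g)=\widetilde X$, so that $|\sec|\le3$. Suppose $\inj(p)\le\frac12$ at some point $p$. By Klingenberg's lemma there is a simple geodesic loop $\gamma$ at $p$ of length $\ell=2\inj(p)$, which is smooth except possibly at $p$. We shall bound $\ell$ from below.

\medskip
\emph{Step 1: a least area disk.} Assume first that $N$ is noncompact. Let $r=d(p,\cdot)$. Lemma \ref{smooth} gives a smooth function $\rho$ with $|\rho-r|\le\frac12$ and $|\nabla\rho|+|\nabla^2\rho|\le C$. Fix a smooth $\eta:\RR\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. For a large number $k$, to be chosen later, put
\[
\varphi=\epsilon\int_0^\rho\eta(t-2)\,\eta(k-t)\,dt.
\]
Here $\epsilon$ is a small universal multiple of $c$, chosen so that $|\nabla\varphi|,|\nabla^2\varphi|\le1$ and $2|\Delta\varphi|+2|\nabla\varphi|^2\le c/2$. The function $\varphi$ is nonnegative, vanishes near $\gamma$, is constant on $\{r\ge k+\frac12\}$, and satisfies $\varphi\ge\epsilon(\min\{\rho,k\}-4)$.

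By Lemma \ref{close}, the set $K=\{r\le k+1\}$ lies isometrically in a closed manifold with $|\sec|\le C$, which we denote by $(Y,g)$. Extend $\varphi$ to $Y$ as a constant outside $K$, and put $\hat g=e^{2\varphi}g$. By (\ref{conf}),
\begin{equation}\label{hat}
e^{2\varphi}|\sec_{\hat g}|\le C\ \text{ on }Y,\qquad e^{2\varphi}\sigma_{\hat g}\ge c/2\ \text{ on }K.
\end{equation}
Fix a disk in $N$ spanning $\gamma$. For large $k$ it lies in $K$, and its $\hat g$-area $A_0$ is independent of $k$. If $N$ is compact we simply take $Y=K=N$ and $\varphi=0$.

By Morrey's theorem [Mo], $\gamma$ bounds a disk $u$ of least $\hat g$-area in $Y$. It is conformal and harmonic in the interior, is continuous up to the boundary, and maps the boundary homeomorphically onto $\gamma$. It is stable and has area at most $A_0$. We parametrize it by the upper half-plane $H=\{y>0\}$, with $\infty$ corresponding to $p$. By Heinz--Hildebrandt [HH], $u$ is smooth up to the real axis. Write $u^*g=\lambda^2|dz|^2$, so that $u^*\hat g=\mu^2|dz|^2$ with $\mu=e^{\varphi\circ u}\lambda$. Then
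\begin{equation}\label{len}
\int_{\RR}\lambda(x)\,dx=\ell.
\end{equation}

\medskip
\emph{Step 2: reflection.} Let $\Delta_0=\partial_x^2+\partial_y^2$. Where $\lambda>0$, the Gauss equation and (\ref{hat}) give $\Delta_0\log\mu\ge-C\lambda^2$. Since $u$ is $\hat g$-harmonic, $\Delta_0(\varphi\circ u)$ is the trace of the $\hat g$-Hessian of $\varphi$ along $u$, so $|\Delta_0(\varphi\circ u)|\le C\lambda^2$. Thus there is a universal constant $b\ge1$ with
\begin{equation}\label{sub}
\Delta_0\log\lambda\ge-b\lambda^2.
\end{equation}
As $\gamma$ is a geodesic and $\varphi=0$ near $\gamma$, we have $\partial_y\log\lambda=0$ at the real points where $\lambda>0$. Extend $\lambda$ to $\CC$ by $\lambda(\bar z)=\lambda(z)$. The extension is continuous, and it is $C^2$ and satisfies (\ref{sub}) wherever it is positive. The sub-mean value property is trivial at the zeros of $\lambda$. Hence $\log\lambda+bM^2|z|^2/4$ is subharmonic on every open set where $\lambda\le M$. Also $\int_\CC\lambda^2\le2A_0$.

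\medskip
\emph{Step 3: $\lambda$ has a maximum.} Given $z$, let $m$ be the maximum of $(1-|w-z|)\lambda(w)$ over $|w-z|\le1$. Suppose it is positive and attained at $w_0$. Put $d=1-|w_0-z|$ and $\lambda_0=\lambda(w_0)$. Then $\lambda\le2\lambda_0$ on $D_{d/2}(w_0)$, and (\ref{mv}) with $t=\min\{d/2,1/\lambda_0\}$ gives
\[
\int_{D_1(z)}\lambda^2\ge\pi e^{-b}\min\{m^2/4,1\}.
\]
The left side tends to $0$ as $z\to\infty$, and $\lambda(z)\le m$. So $\lambda\to0$ at infinity, and $\lambda$ attains its maximum at some $z_0=x_0+iy_0$ with $y_0\ge0$. As in Brody's reparametrization lemma, we dilate the coordinate $z$ so that
\[
\lambda\le1=\lambda(z_0).
\]
This preserves (\ref{len}) and (\ref{sub}). Now $u$ is 1-Lipschitz with respect to $g$, and (\ref{mv}) gives
\begin{equation}\label{unit}
\frac1\pi\int_{D_1(z_0)}\log\lambda\ge-\frac b8,\qquad\int_{D_1(z_0)}\lambda^2\ge\pi e^{-b/4}.
\end{equation}

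\medskip
\emph{Step 4: the maximum is near the boundary.} Let $R_0=\exp(9e^{b/4}/c)$. By symmetry, at least half of the second integral in (\ref{unit}) comes from $H$. On $H\cap D_1(z_0)$ we have $\varphi\circ u\ge\varphi(u(z_0))-1$. Hence
\[
A_0\ge\tfrac\pi2\,e^{-b/4-2}\,e^{2\varphi(u(z_0))}.
\]
So $\varphi(u(z_0))$, and with it the distance from $p$ to $u(z_0)$, is bounded independently of $k$ once $k$ is large. We choose $k$ so large that the closed $g$-ball of radius $R_0$ about $u(z_0)$ lies in $K$.

Suppose $y_0>R_0$. By (\ref{hat}) we have $\sigma_{\hat g}>0$ and $\sigma_{\hat g}\,\mu^2\ge c\lambda^2/2$ on $\overline{D_{R_0}(z_0)}$. Proposition \ref{disk} and (\ref{unit}) then give $\log R_0\le8e^{b/4}/c$, which is false. Therefore $y_0\le R_0$.

\medskip
\emph{Step 5: the length of the boundary.} More than a third of the area of $D_1(z_0)$ lies in $\{|y|\ge\frac12\}$. By (\ref{unit}), the bound $\lambda\le1$ and symmetry, there is a point $z_1=x_1+iy_1$ with
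\[
\tfrac12\le y_1\le R_0+1,\qquad\log\lambda(z_1)\ge-b/2.
\]
On the strip $0<y<2y_1$ the function $\log\lambda+\frac b2y(y-2y_1)$ is subharmonic and nonpositive, and it equals $\log\lambda$ on the boundary. The harmonic measure of the lower boundary line, seen from $z_1$, has density
\[
P(x)=\frac1{4y_1\cosh\bigl(\pi(x-x_1)/2y_1\bigr)}\le\frac12,\qquad\int_\RR P\,dx=\frac12.
\]
Jensen's inequality and (\ref{len}) yield
\[
-\frac b2-\frac b2y_1^2\le\int_\RR P\log\lambda\,dx\le\frac12\log\int_\RR2P\lambda\,dx\le\frac12\log\ell.
\]
Thus $\log\ell\ge-b-b(R_0+1)^2$, and the assertion follows.
\end{proof}

\section{Surgical solutions and filling of cycles}

All chains are singular chains with integer coefficients. We call a Riemannian manifold \emph{$L$-fillable} if every cycle of dimension one or two bounds in the open $L$-neighborhood of its support.

\begin{prop}\label{fill}
Let $N$ be a complete, simply connected 4-manifold with $\sigma\ge c>0$, $|\sec|\le3$ and $\inj N\ge\iota>0$. Then $N$ is $L$-fillable for some $L=L(c,\iota)$.
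\end{prop}

A simply connected manifold has no essential incompressible space form, so the results of [Hu1] apply to $N$ after a fixed rescaling. We need the following properties of the surgical solution constructed there.

\begin{thm}[Huang {[Hu1]}]\label{flow}
For $N$ as in Proposition \ref{fill} there are $\Lambda=\Lambda(c,\iota)$, times $0=t_0<t_1<\dots<t_m\le\Lambda$ with $m\le\Lambda$, and complete Ricci flows $(N_i,g_i(t))$, $t\in[t_{i-1},t_i]$, with $|Rm|\le\Lambda$ and $(N_1,g_1(0))=N$, such that for each $i$ the following hold.

(a) $(N_i,g_i(t_i))$ contains a locally finite family of embedded 3-spheres of diameter at most $\Lambda$ and at mutual distance at least $\Lambda^{-1}$. Cutting along them and attaching 4-balls (caps) gives a Riemannian manifold $N_i'$, whose metric agrees with $g_i(t_i)$ outside the caps.

(b) $(N_{i+1},g_{i+1}(t_i))$ is a union of components of $N_i'$, and $N_{m+1}=\emptyset$.

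(c) Every other component of $N_i'$ is divided by a locally finite, possibly empty, family of disjoint embedded 3-spheres of diameter at most $\Lambda$ into pieces of diameter at most $\Lambda$, each diffeomorphic to $\Sp^4$, $B^4$ or $\Sp^3\times[0,1]$.
\end{thm}

Existence and the curvature bound are [Hu1, Theorem 3.4], where the surgery parameters depend only on $c$ and $\iota$. The bounds on $t_m$ and $m$ come from [Hu1, Lemmas 2.2 and 2.5]. The spheres in (a) are the middle spheres of disjoint necks whose radius is the surgery scale. The components in (c) are covered by canonical neighborhoods (see the proof of [Hu1, Proposition 2.7]), and these have bounded diameter because the scalar curvature has a positive lower bound. Such a component is either a single canonical neighborhood of positive curvature operator, or a chain of necks with at most two caps; see [Hu1, Proposition 2.6] and [MT, Appendix]. By van Kampen's theorem all components of all $N_i$ and $N_i'$ are simply connected. This excludes closed chains and caps other than balls, and gives (c).

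\begin{proof}[Proof of Proposition \ref{fill}]
Suppose a simply connected 4-manifold is cut into closed pieces $M_v$ by a locally finite family of disjoint 3-spheres of diameter at most $\Lambda$. Let $z$ be a cycle of dimension one or two. Each sphere separates and is simply connected. So the part of $z$ on either side of a sphere can be closed up inside that sphere, by the Mayer--Vietoris argument. Hence $z$ is homologous, within the $(\Lambda+1)$-neighborhood of its support, to a finite sum $\sum z_v$, where $z_v$ is a cycle in $M_v$.

The pieces in (c) have $H_1=H_2=0$. It follows that the components in (c) are $(2\Lambda+2)$-fillable.

Next suppose that $N_i'$ is $L'$-fillable. Decompose a cycle $z$ in $(N_i,g_i(t_i))$ as above, using the spheres in (a). Each $z_v$ bounds a chain in its $L'$-neighborhood in $N_i'$. This chain has dimension at most three, so we may assume that it misses the centers of the caps. Retract it radially from the caps onto their boundary spheres. We obtain a chain in $M_v$ with boundary $z_v$. A path of length less than $L'$ in $N_i'$ meets at most $\Lambda L'+1$ caps, and the passage through each can be replaced by a path of length at most $\Lambda$ in $N_i$. So the new chain lies within distance $L'+\Lambda(\Lambda L'+2)$ of the support of $z_v$. Thus $(N_i,g_i(t_i))$ is $L''$-fillable, with $L''$ depending only on $L'$ and $\Lambda$.

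Finally, $g_i(t_{i-1})$ and $g_i(t_i)$ are bi-Lipschitz equivalent, with a constant depending only on $\Lambda$. The proposition follows by downward induction on $i$.
\end{proof}

\section{Deck transformations of small displacement}

In this section $N$ is a complete, simply connected, oriented 4-manifold with $|\sec|\le3$ and $\inj N\ge\iota$, which is $L$-fillable. We assume $\iota\le1\le L$. In particular $H_1(N)=H_2(N)=0$. The first lemma is a variant of an argument of Gromov and Lawson [GL, Section 10].

\begin{lem}\label{front}
Let $K\subset N$ be closed and path connected, let $t>2L$, and let $W$ be a component of $\{d(\cdot,K)>t\}$. Then $\operatorname{diam}\partial W\le6L$.
\end{lem}

\begin{proof}
Let $y,y'\in\partial W$ and $0<\theta<t-2L$. Join $y$ to $y'$ by a path $\alpha_3$ in $\{d(\cdot,K)>t-\theta\}$. Let $\alpha_2$ be a shortest segment from $y'$ to $K$. Let $\alpha_1$ be a path in $K$ followed by a shortest segment from $K$ to $y$, so that $\alpha_1+\alpha_3+\alpha_2$ is a loop. This loop bounds in $U_1\cup U_2\cup U_3$, where $U_j$ is the open $L$-neighborhood of $\alpha_j$. If $U_1\cap U_2\cap U_3$ were empty, a partition of unity would map the union to the boundary of a triangle, with degree $\pm1$ on the loop. So the intersection contains a point $q$.

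We have $d(q,K)>t-\theta-L>L$. Hence $q$ lies within $L$ of a point $a$ on the segment ending at $y$, and of a point $a'$ on $\alpha_2$. Both points have distance greater than $t-\theta-2L$ from $K$. So $d(a,y)$ and $d(a',y')$ are less than $2L+\theta$, and $d(y,y')<6L+2\theta$. Now let $\theta\to0$.
\end{proof}

The next lemma says that a free isometry of prime order cannot preserve three branches of $N$. It uses standard facts on the homology of cyclic groups; see [Br].

\begin{lem}\label{tripod}
Suppose $N$ is noncompact, and let $\tau$ be an orientation preserving isometry of prime order $p$ without fixed points.

(i) $N$ has at least two ends.

(ii) There do not exist three disjoint $\tau$-invariant open sets $V_1,V_2,V_3$, each with compact boundary and connected complement, such that each $V_i$ contains the $2L$-neighborhood of a nonempty, connected, $\tau$-invariant open set $W_i$.
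\end{lem}

\begin{proof}
Put $T=\tau-1$ and $\Sigma=1+\tau+\dots+\tau^{p-1}$, so that $T\Sigma=\Sigma T=0$. Let $W$ be a nonempty, connected, invariant open set. Choose a point $c_0\in W$, and then chains $c_1,c_2,c_3$ with
\[
\partial c_1=Tc_0,\qquad\partial c_2=\Sigma c_1,\qquad\partial c_3=Tc_2.
\]
We can take $c_1$ in $W$, $c_2$ in its $L$-neighborhood, and $c_3$ in its $2L$-neighborhood. Then $z=\Sigma c_3$ is an invariant 3-cycle in the $2L$-neighborhood of $W$.

\medskip
\emph{Claim 1: $[z]\notin\Sigma H_3(N)$.} Otherwise we can change $c_3$ by a cycle so that $\Sigma c_3=\partial c_4$ for some $c_4$. Since $H_j(N)=0$ for $j\ge4$, the construction continues indefinitely: $\partial c_5=Tc_4$, $\partial c_6=\Sigma c_5$, and so on. This defines an equivariant chain map from the standard periodic free resolution of $\ZZ$ over $\ZZ[\ZZ_p]$ to the singular complex of $N$. The latter consists of free modules, so it maps equivariantly back to the resolution, and the composite is equivariantly homotopic to the identity. Passing to coinvariants, we find that $H_5(\ZZ_p)=\ZZ_p$ injects into $H_5(N/\langle\tau\rangle)=0$. This is absurd.

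\medskip
\emph{Claim 2: modulo $\Sigma H_3(N)$, the class $[z]$ depends neither on $W$ nor on the choices made.} Let $c_j'$ be a second system of chains. As $N$ is connected and $H_1(N)=H_2(N)=0$, we can solve successively
\[
\partial h_0=c_0-c_0',\qquad\partial h_1=c_1-c_1'-Th_0,\qquad\partial h_2=c_2-c_2'-\Sigma h_1.
\]
Then $w=c_3-c_3'-Th_2$ is a cycle, and $z-z'=\Sigma w$.

\medskip
Let $E$ be the space of ends of $N$, which is compact and totally disconnected. Let $\mathcal C(E)$ be the group of locally constant integer valued functions on $E$. Since $H^1(N)=0$, Poincar\'e duality gives equivariant isomorphisms
\[
H_3(N)\cong H^1_c(N)\cong\mathcal C(E)/\ZZ.
\]
A 3-cycle corresponds to its winding number. This is a locally constant function off the support of the cycle, defined up to a constant by intersection numbers with paths. Claim 1 with $W=N$ shows that $H_3(N)\ne0$, which proves (i).

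Suppose that $V_i,W_i$ are as in (ii). Let $z_i$ be the cycle obtained from $W_i$, which is supported in $V_i$. Normalize its winding number to vanish on the connected set $N\setminus V_i$. We get an invariant function $f_i\in\mathcal C(E)$ that is supported on the ends of $V_i$. The set $F_i=\{f_i\not\equiv0\bmod p\}$ is open, closed and invariant. If $\tau$ acted freely on $F_i$, there would be an open and closed fundamental domain $F_i^0$, and then
\[
f_i=\Sigma\bigl(f_i\,1_{F_i^0}+p^{-1}f_i\,1_{E\setminus F_i}\bigr),
\]
contrary to Claim 1. So $F_i$ contains an end $e_i$ fixed by $\tau$. Note that $f_j(e_i)=0$ for $j\ne i$.

By Claim 2, $f_1-f_2=\Sigma h+n$ for some $h\in\mathcal C(E)$ and $n\in\ZZ$. At a fixed end, $\Sigma h$ is divisible by $p$. Evaluating at $e_3$ gives $n\equiv0\bmod p$. Evaluating at $e_1$ then gives $f_1(e_1)\equiv0\bmod p$, a contradiction.
\end{proof}

If an isometry $\gamma$ of finite order $m$ has no fixed point, then
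\begin{equation}\label{order}
m\,d(x,\gamma x)\ge\iota/4\qquad\text{for all }x\in N.
\end{equation}
Indeed, otherwise the orbit of $x$ lies in a ball of radius $\iota/4$, and its center of mass [GK] is fixed by $\gamma$.

\begin{prop}\label{small}
There is $\varepsilon_1=\varepsilon_1(\iota,L)>0$ with the following property. Let $\gamma\ne1$ generate a group of isometries acting freely and properly discontinuously on $N$, and suppose that $d(x,\gamma x)<\varepsilon_1$ for some $x$. Then $N$ has exactly two ends. If $\gamma$ has infinite order, then $N/\langle\gamma\rangle$ is compact.
\end{prop}

\begin{proof}
By volume comparison there is an integer $P=P(L)$ such that a closed ball of radius $10L$ contains at most $P$ points at mutual distance at least $1$. Replace $\gamma$ by $\gamma^2$. By (\ref{order}), if $\varepsilon_1$ is small, we may then assume that $\gamma$ preserves the orientation, that $(P+1)\,d(x,\gamma x)\le1$, and that the order $m$ of $\gamma$ satisfies $8P^6<m\le\infty$.

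Let $K$ be the union of the translates under $\langle\gamma\rangle$ of a shortest segment from $x$ to $\gamma x$. It is closed, path connected and invariant. For $j\ge1$ let $\mathcal W_j$ be the set of those components of $\{d(\cdot,K)>3Lj\}$ on which $d(\cdot,K)$ is unbounded. Each $W\in\mathcal W_j$ contains a point $y_W$ with $d(y_W,K)=3Lj+1$, and the open unit ball about $y_W$ lies in $W$. We make two observations.

\medskip
(A) \emph{The $\langle\gamma\rangle$-orbit of any $W\in\mathcal W_1$ has at most $P$ elements.} Indeed, $y_W$ is within $3L+1+d(x,\gamma x)$ of some $\gamma^ix$. So the $P+1$ points $\gamma^ay_W$, $0\le a\le P$, lie within $3L+2$ of $\gamma^ix$. Two of them are at distance less than $1$, and hence lie in the same component.

\medskip
(B) \emph{Each $W\in\mathcal W_j$ contains at most $P$ members of $\mathcal W_{j+1}$.} Indeed, for such a member $W'$ the point $y_{W'}$ is within $3L+1$ of $\partial W$, and $\operatorname{diam}\partial W\le6L$ by Lemma \ref{front}.

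\medskip
Suppose $m=\infty$. The proof of (A) applies to any component $W$ of $\{d(\cdot,K)>3L\}$ that contains a point at distance $3L+1$ from $K$. If there were such a component, a nontrivial power of $\gamma$ would preserve the nonempty compact set $\partial W$, which is impossible. So $d(\cdot,K)\le3L+1$ on $N$. Thus $N/\langle\gamma\rangle$ is compact, and $N$, being quasi-isometric to $\ZZ$, has two ends.

Suppose $m<\infty$, so that $K$ is compact. If $N$ were compact, its Euler characteristic would be $2$, and $m$ would divide $2$. So $N$ is noncompact, and by Lemma \ref{tripod}(i) it has at least two ends. Assume that it has at least three. Let $j$ be the least index such that $\mathcal W_j$ has three distinct members $V_1,V_2,V_3$. Choose $W_i\in\mathcal W_{j+1}$ with $W_i\subset V_i$. The orbit of each $W_i$ has at most $2P^2$ elements. For $j=1$ this follows from (A) and (B). For $j>1$ it follows from (B), because $\mathcal W_{j-1}$ has at most two members.

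Hence the subgroup of $\langle\gamma\rangle$ that preserves each $W_i$ has index at most $8P^6<m$. It therefore contains an element $\tau$ of prime order, and $\tau$ preserves each $V_i$ as well. The set $V_i$ contains the $2L$-neighborhood of $W_i$ and has compact boundary. Its complement is connected because $K$ is connected. This contradicts Lemma \ref{tripod}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}(ii) and (iii)]
By Theorem \ref{inj}(i) and Proposition \ref{fill}, $N=\widetilde X$ satisfies the assumptions of this section, with $\iota$ and $L$ depending only on $c$. Let $G$ be the deck group. Then
\[
\inj X\ge\min\Bigl\{\iota,\ \tfrac12\inf\{d(x,\gamma x):x\in N,\ 1\ne\gamma\in G\}\Bigr\},
\]
so (ii) follows from Proposition \ref{small}.

For (iii) we may assume that $X$ is noncompact and that $N$ has two ends. By Proposition \ref{small}, elements of infinite order move every point by at least $\varepsilon_1$. In view of (\ref{order}), it remains to bound the orders of the torsion elements of $G$.

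Choose a compact connected set $K\subset N$ whose complement has exactly two components $U_\pm$, both unbounded. Suppose that $\gamma\in G$ fixes both ends and that $\gamma K\cap K=\emptyset$, say $\gamma K\subset U_+$. Then the connected set $K\cup U_-$ misses $\gamma K$, so it lies in $\gamma U_-$. Thus $U_-\subsetneq\gamma U_-$, and $\gamma$ has infinite order. Consequently the square of every torsion element belongs to the finite set $\{\gamma\in G:\gamma K\cap K\ne\emptyset\}$. The orders of the torsion elements are therefore bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling, $\sec\le1$ and $\sigma\ge c$ for some $c\in(0,1]$. Then $|\sec|\le3$, and $\inj X>0$ by Theorem \ref{inj}(iii). So $X$ has bounded geometry, and [Hu2, Theorem 1.1] and [Hu1, Theorem 1.1] apply.
\end{proof}

\section{Metrics of unbounded curvature}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
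Let $g_0$ be the product of the unit 2-sphere and the hyperbolic plane of curvature $-1$. It is conformally flat and scalar flat, so all its isotropic curvatures vanish. Let $t$ be the distance from the origin in the hyperbolic factor, and put
\[
f=3+\log\cosh t,\qquad g=f^{-1}g_0.
\]
The function $f$ is smooth, with $|\nabla f|=\tanh t$ and $\Delta f=1+\cosh^{-2}t$, and its Hessian is bounded. By (\ref{conf}) with $\varphi=-\frac12\log f$,
\[
\sigma_g=1+\cosh^{-2}t-\frac{3\tanh^2t}{2f}\in\Bigl[\frac12,\,2\Bigr],\qquad|\sec_g|\le Cf.
\]
Since $f\le3+t$, the $g$-distance $r$ from a point of $\{t=0\}$ satisfies $r\ge2(\sqrt{3+t}-\sqrt3)$. So $g$ is complete and $|\sec_g|\le C(1+r^2)$.

If a connected sum as in Theorem \ref{main} is simply connected, then all its summands are $\Sp^4$ or $\Sp^3\times\RR$, and its second homology vanishes. But $\Sp^2\times\RR^2$ is simply connected and has $H_2=\ZZ$.
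\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
The closed case is in [MM], so let $(X,g)$ be noncompact. We first make a conformal change. Let $j_0$ be large. For $j\ge j_0$ put $U_j=\{2^{j-1}<r<2^{j+2}\}$ and $s_j=2^{-j-4}\varepsilon_0^{-1/2}\le1$. On the $s_j$-neighborhood of $U_j$ we have $|\sec|\le3\varepsilon_0r^2\le s_j^{-2}$. Let $\rho_j$ be the smoothing of $r$ on $U_j$ at scale $s_j$ given by Lemma \ref{smooth}. With $\eta$ as in Section 3, the function $h_j=\eta(2^{-j}\rho_j-1)$ extends smoothly by $0$ for smaller $r$ and by $1$ for larger $r$. Put $\varphi=2\sum_{j\ge j_0}h_j$. Each point lies in at most three of the sets $U_j$, so
\[
|\nabla^2\varphi|+|\nabla\varphi|^2\le C\bigl(\sqrt{\varepsilon_0}+4^{-j_0}\bigr).
\]
Also $e^{2\varphi}\ge r^4$ for large $r$. If $\varepsilon_0$ is small and $j_0$ is large, (\ref{conf}) shows that $\hat g=e^{2\varphi}g$ is a complete PIC metric whose curvature tends to zero at infinity. From now on we use only $\hat g$.

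Suppose that some smooth map $\Sp^2\to X$, of area $A_0$, is not null-homotopic. Let $C_1\ge1$ be the constant in Lemma \ref{close}. Choose $s\ge1$ with $\pi s^2e^{-C_1/4}>A_0$. Then choose a compact set $K_0$ that contains the image of this map and outside which $|\sec|\le s^{-2}$. On the $(s+1)$-neighborhood of $K_0$ we have $\sigma\ge\delta$ and $\sec\le b$ for some $\delta,b>0$. Fix $R$ with $\log R>4e^{b/4}/\delta$, and let $K$ be the closed $(s+R+1)$-neighborhood of $K_0$. Lemma \ref{close} gives a closed manifold $Y\supset K$ with $|\sec|\le C_1s^{-2}$ outside $K_0$. Since $Y$ is the double of a domain in $X$, it retracts onto that domain, and our map is not null-homotopic in $Y$.

By Sacks--Uhlenbeck [SU] (see also [MY]), there is a conformal harmonic map $u:\Sp^2\to Y$ of least area among the homotopically nontrivial maps. It is stable and has area at most $A_0$. Choose a stereographic coordinate in which the induced metric is $\mu^2|dz|^2$ with $\mu\le1=\mu(0)$. If $u(D_s)$ missed $K_0$, the Gauss equation and (\ref{mv}) would give $u$ an area of at least $\pi s^2e^{-C_1/4}>A_0$. So $u(0)$ is within distance $s$ of $K_0$. Hence $u(\overline{D_R})\subset K$, and on $u(D_1)$ we have $\sigma\ge\delta$ and $\sec\le b$. Proposition \ref{disk} and (\ref{mv}) now give $\log R\le4e^{b/4}/\delta$, a contradiction.
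\end{proof}

\appendix
\section*{Appendix A}
\setcounter{section}{1}
\setcounter{thm}{0}

Neither of the following lemmas requires a bound on the injectivity radius. The first is standard; compare Cheeger--Gromov [CG]. The second uses a conformal device similar to that of Hochard [Ho].

\begin{lem}\label{smooth}
Let $U$ be an open subset of a complete 4-manifold $M$ such that $|\sec|\le s^{-2}$ on the $s$-neighborhood of $U$, and let $f:M\to\RR$ be 1-Lipschitz. Then there is a smooth function $f_s$ on $U$ with $|f_s-f|\le s$, $|\nabla f_s|\le C$ and $|\nabla^2f_s|\le C/s$.
\end{lem}

\begin{proof}
Fix a smooth $\xi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,\frac1{10})$. Let $f_s(x)$ be the average of $f\circ\exp_x$ over $T_xM$ with respect to the measure $\xi(|v|/s)\,\exp_x^*(d\mathrm{vol})$. Clearly $|f_s-f|\le s$.

To estimate the derivatives at $x_0$, subtract $f(x_0)$ from $f$, and pull back $f$ and the metric to the ball of radius $s$ in $T_{x_0}M$. There $|f|\le s$, and the balls of radius $s/10$ centered near the origin are normal balls. In terms of the pulled back metric,
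\[
f_s(x)=\frac{\int f(y)\,\xi(d(x,y)/s)\,dy}{\int\xi(d(x,y)/s)\,dy}.
\]
The denominator and the volume of the ball are comparable to $s^4$. By Hessian comparison, the kernel has gradient at most $C/s$ and Hessian at most $C/s^2$ in $x$. The estimates follow.
\end{proof}

\begin{lem}\label{close}
Let $(M,g)$ be a complete, connected, noncompact 4-manifold with $|\sec|\le s^{-2}$ outside a compact set $K$. Then there are a compact domain $\Omega$ containing $K$ in its interior, and a metric on the double $Y$ of $\Omega$, which agrees with $g$ near $K$ and satisfies $|\sec|\le Cs^{-2}$ on $Y\setminus K$.
\end{lem}

\begin{proof}
Choose $a$ with $K\subset\{r<a-4s\}$, and let $\rho$ be the smoothing of $r$ at scale $s$ on $\{r>a-2s\}$. Let $\Omega$ be a smooth compact connected domain containing $\{r\le a+4s\}$. Let $g_1$ be any smooth metric on its double that agrees with $g$ on $\{r\le a+3s\}$. Choose $w_0\in(0,1)$ with $w_0^2|\sec_{g_1}|\le s^{-2}$ on $Y$. With $\eta$ as in Section 3, put
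\[
w=1-(1-w_0)\,\eta\bigl((\rho-a)/s\bigr)
\]
on $\{a-2s<r<a+3s\}$. Extend $w$ by $1$ on the inner side and by $w_0$ on the rest of $Y$. Then $|\nabla w|\le C/s$ and $|\nabla^2w|\le C/s^2$, independently of $w_0$. The sectional curvatures of $w^{-2}g_1$ are bounded in absolute value by $w^2|\sec_{g_1}|+2w|\nabla^2w|+|\nabla w|^2$, which is at most $Cs^{-2}$ outside $K$.
\end{proof}

\end{document}
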